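\documentclass[10pt,a4paper]{article}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bff}{\mathbf f}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\Hpw}{H^1_{\rm pw}}
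\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Polychromatic Localized Waves in Dispersive Nonlinear Maxwell Equations: Infinite Memory and the Sharp Threshold for Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dohnal, Hanisch, and He constructed damped polychromatic solutions of nonlinear Maxwell equations in a planar waveguide as a series generated by a complex eigenfrequency. They assume a finite memory, non-resonance, and an exponential decay of the resolvent. We determine how much of this is needed. For Lorentz, Drude, and Debye type media with their full infinite memory and arbitrary bounded coefficients, finitely many non-resonance conditions imply convergence, with no hypothesis on the resolvent. At the interface of a Lorentz medium and a dielectric we obtain nonlinear surface plasmons for every nonzero wavenumber, with no spectral hypothesis at all. For finite memory we lower the required decay rate to its optimal value and show by counterexamples that non-resonance alone is not enough. At an interface of homogeneous media with linear memory $T$ and nonlinear memory $T_N$, the threshold for convergence is $T_N=T$. The known range was $T_N<T/(2\sqrt3)$, under a rationality condition which we remove.
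\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q61, 35C10, 78A60

\noindent\textbf{Keywords:} nonlinear Maxwell equations, polychromatic solution, memory, Lorentz model, surface plasmon, divergent series

\section{Introduction}

The polarization of an optical medium depends nonlinearly on the past of the electric field. Memory makes the frequencies of guided modes complex, and the nonlinearity couples each mode to infinitely many harmonics and decay rates. This paper asks when the resulting expansion converges to an exact localized wave.

We consider, in units with $\epsilon_0=\mu_0=1$, the Maxwell equations
\begin{equation}\label{E:Maxw}
\pa_t\cD=\nabla\times\cH,\qquad \pa_t\cH=-\nabla\times\cE,\qquad \nabla\cdot\cD=\nabla\cdot\cH=0
\end{equation}
in a medium that varies only with $x$. Two material laws are studied. The first is the convolution law
\begin{equation}\label{E:conv}
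\cD(t)=\cE(t)+\sum_{m=1}^3\int_{\R^m}\chi^{(m)}(x,s_1,\dots,s_m)[\cE(t-s_1),\dots,\cE(t-s_m)]\dd s,
\end{equation}
where $\chi^{(1)}(x)$ is a distribution supported in $[0,T]$ and $\chi^{(m)}(x)$, $m=2,3$, is one supported in $[0,T_N]^m$. The second describes the medium by an internal variable $q\in\R^d$:
\begin{equation}\label{E:osc}
\cD=\epsilon_\infty(x)\cE+\sC(x)q+F(x,\cE,q),\qquad
\pa_tq=\sA(x)q+\sB(x)\cE+G(x,\cE,q).
\end{equation}
Here $F$ and $G$ are polynomials in $(\cE,q)$ without constant or linear terms. Law \eqref{E:osc} has infinite memory. It includes the Lorentz, Drude, and Debye models, the Kerr and Raman nonlinearities, and anharmonic oscillators.

Our starting point is the work \cite{DHH} of Dohnal, Hanisch, and He, from which we take the ansatz and the recursion. Given an eigenfrequency $\omega_0=\omega_R+\ri\omega_I$ with $\omega_I<0$, they solve \eqref{E:Maxw}, \eqref{E:conv} by a series with the frequencies $n\omega_R+\ri\nu\omega_I$, $|n|\le\nu$. Their Theorem 1 assumes that these frequencies, apart from the leading ones, avoid the spectrum. It also assumes, in (A7), that the relevant part of the resolvent is
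\begin{equation}\label{E:old}
O\big(\nu^{-5}e^{-\sqrt3\,\nu|\omega_I|T_N}\big).
\end{equation}
Their Theorem 2 verifies this for a truncated Lorentz medium next to a linear dielectric. Among other conditions it needs $T_N<T/(2\sqrt3)$, a value of $T$ from a discrete set, and $\omega_RT\in2\pi\Z$. The last condition is not checked for any medium, and the authors expect that generic values of $T$ should do. They also describe the finiteness of the memory as a technical assumption.

The natural question is whether non-resonance alone gives convergence. For \eqref{E:osc} the answer is yes, and only finitely many frequencies have to be tested (Theorem \ref{T:B}). For a Lorentz interface a non-resonant eigenvalue always exists (Corollary \ref{C:Lor}). For \eqref{E:conv} the answer is no, in essentially every waveguide (Theorem \ref{T:D}). What is true there is that $\sqrt3$ in \eqref{E:old} can be replaced by $1$ (Theorem \ref{T:A}). For two homogeneous layers it suffices that the nonlinear susceptibilities be dominated by the permittivity (Theorem \ref{T:C}). Together, Theorems \ref{T:C} and \ref{T:D} locate the threshold at $T_N=T$.

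Monochromatic nonlinear surface plasmons, for models without higher harmonics, were obtained by bifurcation in \cite{DR,DH}. Breathers with real frequencies were found variationally in \cite{OR}. The linear spectrum of an interface is described in \cite{BDPW} for homogeneous media and in \cite{DPSW} for inhomogeneous ones. Series of the present kind go back to Poincar\'e and Lyapunov and underlie the parameterization method \cite{CFL}. Related invariant manifolds of finite smoothness were recently constructed for delay differential equations \cite{BH1} and for structurally damped PDEs \cite{BH2}. Those equations have smoothing properties that the quasilinear system \eqref{E:Maxw} lacks. Besides the classical method of majorants we borrow three ideas: exponential weights as in \cite{CT}, non-radiating sources \cite{DW}, and the principle of Ilyashenko and P\'erez-Marco \cite{PM} that a polynomial family of series with one divergent member diverges almost everywhere.

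Section \ref{S:setting} sets up the recursion and states the results. Theorems \ref{T:A} and \ref{T:B} are proved in Sections \ref{S:A} and \ref{S:B}. Section \ref{S:spec} treats the linear interface problem and verifies our hypotheses for the Lorentz model, with and without truncation. Theorems \ref{T:C} and \ref{T:D} are proved in Sections \ref{S:C} and \ref{S:D}. Section \ref{S:disc} lists what remains open.

\section{Problem Setting and Main Results}\label{S:setting}

\subsection{Transverse Magnetic Fields}

As in \cite{DHH}, the fields depend on $(x,y,t)$, the magnetic field points in the $z$-direction, and the material law maps electric fields in the $(x,y)$-plane to displacements in that plane. We therefore regard $\cE,\cD$ as $\R^2$-valued and $\cH$ as a scalar. Then \eqref{E:Maxw} reads
\begin{equation}\label{E:TM}
\pa_t\cD_1=\pa_y\cH,\quad \pa_t\cD_2=-\pa_x\cH,\quad \pa_t\cH=\pa_y\cE_1-\pa_x\cE_2,\quad \pa_x\cD_1+\pa_y\cD_2=0 .
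\end{equation}
We use $\lambda=\ri\omega$ as the spectral parameter and write
\[
\hat\chi^{(m)}(x,\lambda_1,\dots,\lambda_m)=\big\langle\chi^{(m)}(x),e^{\lambda_1s_1+\dots+\lambda_ms_m}\big\rangle .
\]
The permittivity is $\epsilon(x,\lambda)=I+\hat\chi^{(1)}(x,\lambda)$ for \eqref{E:conv} and $\epsilon=\epsilon_\infty-\sC(\lambda+\sA)^{-1}\sB$ for \eqref{E:osc}. Fields $u(x)e^{\ri\kappa y-\lambda t}$ with $u=(E,H)=(E_1,E_2,H)$ lead to the operator pencil
\[
\cL_\kappa(\lambda)u=\begin{pmatrix}\lambda(\epsilon E)_1+\ri\kappa H\\ \lambda(\epsilon E)_2-H'\\ \lambda H-E_2'+\ri\kappa E_1\end{pmatrix},
\qquad D_\cL=L^2(\R)\times H^1(\R)\times H^1(\R).
\]
This is $\ri$ times the pencil of \cite{DHH}. We call $\cL_\kappa(\lambda)$ \emph{invertible} if it has a bounded inverse on $L^2(\R,\C^3)$.

\subsection{The Sequence of Linear Problems}

Fix $k\in\R$ and $\lambda_0=a+\ri b$ with $a>0$, so that $a=|\omega_I|$ and $b=\omega_R$. Let
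\[
\bI=\{(n,\nu)\in\Z\times\N:\ |n|\le\nu,\ n+\nu\text{ even}\}.
\]
Throughout, $\alpha$ stands for $(n,\nu)\in\bI$. We call $\nu$ its level and put $\lambda_\alpha=\nu a+\ri nb$ and $\cL_\alpha=\cL_{nk}(\lambda_\alpha)$. Note that $a\nu\le|\lambda_\alpha|\le|\lambda_0|\nu$. The letters $c,C$ denote positive constants independent of $\alpha$. We use the following assumptions.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The kernels in \eqref{E:conv} are real, measurable in $x$, and have the supports stated there. For some $p\in\N_0$ they satisfy $|\langle\chi^{(m)}(x),\phi\rangle|\le C\|\phi\|_{C^p}$ for all $x$ and all test functions $\phi$.
\item\label{H2} $\cL_k(\lambda_0)\varphi=0$ for some $\varphi\in D_\cL\cap L^\infty$, $\varphi\neq0$. We write $\varphi_E=(\varphi_1,\varphi_2)$.
\item\label{H3} $\cL_\alpha$ is invertible for every $\alpha\in\bI$ with $\nu\ge2$.
\end{enumerate}

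Cutting off the exponential at distance $1/\nu$ from the support, we get from \ref{H1}
\begin{equation}\label{E:PW}
|\epsilon(x,\lambda_\alpha)|\le C\nu^pe^{a\nu T},\qquad
|\hat\chi^{(m)}(x,\lambda_{\alpha_1},\dots,\lambda_{\alpha_m})|\le C\nu^pe^{a\nu T_N}
\end{equation}
for $m=2,3$ and $\alpha_1+\dots+\alpha_m=\alpha$. The polychromatic ansatz with amplitude $\eta>0$ is
\begin{equation}\label{E:series}
(\cE,\cH)(x,y,t)=\sum_{\alpha\in\bI}\eta^\nu u^\alpha(x)e^{\ri nky-\lambda_\alpha t},\qquad u^\alpha=(E^\alpha,H^\alpha),
\end{equation}
with $u^{(1,1)}=\varphi$ and $u^{(-1,1)}=\overline\varphi$. The coefficients of $\cD$ are $D^\alpha=\epsilon(\cdot,\lambda_\alpha)E^\alpha+P^\alpha$, where for the law \eqref{E:conv}
\[
P^\alpha=\sum_{m=2}^3\ \sum_{\alpha_1+\dots+\alpha_m=\alpha}\hat\chi^{(m)}(\cdot,\lambda_{\alpha_1},\dots,\lambda_{\alpha_m})[E^{\alpha_1},\dots,E^{\alpha_m}].
\]
The first three equations of \eqref{E:TM} hold termwise if
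\begin{equation}\label{E:rec}
\cL_\alpha u^\alpha=(-\lambda_\alpha P^\alpha,0).
\end{equation}
The fourth follows, because then $\lambda_\alpha D^\alpha=(-\ri nkH^\alpha,(H^\alpha)')$. We write $R_\alpha P$ for the electric part of $\cL_\alpha^{-1}(-\lambda_\alpha P,0)$, so that $E^\alpha=R_\alpha P^\alpha$.

We work mainly in the algebra $Y=L^2(\R)\cap L^\infty(\R)$. The space used in \cite{DHH} is $\Hpw=H^1(\R_-)\oplus H^1(\R_+)\subset Y$. The next lemma shows that \eqref{E:rec} determines all $u^\alpha\in Y$ uniquely.

\begin{lemma}\label{L:Y}
If $\epsilon(\cdot,\lambda_\alpha)\in L^\infty$ and $\cL_\alpha$ is invertible, then $1/\epsilon_{11}(\cdot,\lambda_\alpha)\in L^\infty$ and $R_\alpha$ is bounded on $Y$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_\alpha$, $\kappa=nk$. Suppose that $|\epsilon_{11}|<\delta$ on a set of positive measure. For $0<h<1$ take $f$ with $\|f\|_{2}=1$ that vanishes outside this set and outside some interval $[x_0,x_0+h]$. Let $\zeta$ be the piecewise linear cutoff which passes from $1$ to $0$ on $[x_0+1,x_0+2]$. Then
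\[
u=\Big(f,\ \zeta\int_{-\infty}^x\ri\kappa f,\ \zeta\int_{-\infty}^x\lambda\epsilon_{21}f\Big)
\]
satisfies $\|u\|_2\ge1$ and $\|\cL_\alpha u\|_2\le|\lambda|\delta+O(h^{1/2})$. So $\delta$ cannot be arbitrarily small. The second claim follows from $H^1\subset L^\infty$ and
\begin{equation}\label{E:E1}
\epsilon_{11}E_1=-\epsilon_{12}E_2-P_1-\ri\kappa H/\lambda. \qedhere
\end{equation}
\end{proof}

For $X\in\{L^\infty,Y,\Hpw\}$ we say that the series \emph{converges in $X$} if $\|E^\alpha\|_X\le C^\nu$ for all $\alpha$. It \emph{diverges} if $\limsup\|E^\alpha\|_\infty^{1/\nu}=\infty$. In that case its terms are unbounded for every $\eta>0$ and every $t$.

\begin{lemma}\label{L:sum}
Assume \ref{H1}--\ref{H3} and let the series converge in $X$. Fix $t_0<-\max\{T,T_N\}$. For small $\eta$, \eqref{E:series} defines a real field which is a smooth $X$-valued function of $(y,t)\in\R\times[t_0,\infty)$. It solves \eqref{E:TM}, \eqref{E:conv} for $t\ge0$, and
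\begin{equation}\label{E:lead}
(\cE,\cH)=2\eta\Real\big(\varphi e^{\ri ky-\lambda_0t}\big)+O(\eta^2e^{-2at})\quad\text{in }X.
\end{equation}
Moreover $\pa_x\cE_2$ and $\pa_x\cH$ lie in $L^\infty(\R)$, and in $Y$ if $X\ne L^\infty$.
\end{lemma}
\begin{proof}
Let $X'=L^\infty$ if $X=L^\infty$, and $X'=Y$ otherwise. By \eqref{E:PW}, $D^\alpha$ and $(H^\alpha)'=\lambda_\alpha D_2^\alpha$ are $O(C^\nu)$ in $X'$. The third row of \eqref{E:rec} gives
\[
\lambda_\alpha\int_x^{x+1}H^\alpha=E_2^\alpha(x+1)-E_2^\alpha(x)-\ri nk\int_x^{x+1}E^\alpha_1 .
\]
Hence $H^\alpha$, and then $(E_2^\alpha)'$, are $O(C^\nu)$ in $X'$ too. If $C\eta e^{-at_0}<1$, all series converge absolutely with all their derivatives in $(y,t)$. The convolutions and the equations can then be evaluated termwise. The field is real because uniqueness gives $u^{(-n,\nu)}=\overline{u^{(n,\nu)}}$.
\end{proof}

\subsection{Main Results}

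Let $X=Y$ or $X=\Hpw$. For $\nu\geq2$ let $\rho_\pm(\alpha)$ be the norm of $R_\alpha:X\to X$ on functions supported in $\R_\pm$. Let $N_\pm(\alpha)$ be the largest norm of a coefficient $\hat\chi^{(m)}(\cdot,\lambda_{\alpha_1},\dots,\lambda_{\alpha_m})$ occurring in $P^\alpha$. This norm is taken in $L^\infty(\R_\pm)$, except for $X=\Hpw$, where it is taken in $W^{1,\infty}(\R_\pm)$.

\begin{maintheorem}\label{T:A}
Assume \ref{H1}--\ref{H3} and $\varphi\in X$. If
\begin{equation}\label{E:crit}
\sup_\alpha\rho_\pm(\alpha)N_\pm(\alpha)<\infty
\end{equation}
for each half-line on which the medium is nonlinear, then the series converges in $X$.
\end{maintheorem}

\begin{rem}
Assumptions (A1)--(A6) of \cite{DHH} imply \ref{H1}--\ref{H3}. By the uniform boundedness principle they also give \eqref{E:PW} for the $x$-derivatives. Since $R_\alpha$ contains the factor $\lambda_\alpha$, Theorem \ref{T:A} replaces \eqref{E:old} by $O(\nu^{-1-p}e^{-\nu|\omega_I|T_N})$ and drops the condition on the magnetic component in (A7). It therefore contains \cite[Theorem 1]{DHH}.
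\end{rem}

For the law \eqref{E:osc} no resolvent estimate has to be assumed. Let all coefficients in \eqref{E:osc} be real and in $L^\infty(\R)$. Let $\epsilon_\infty$ be symmetric with $\epsilon_\infty\ge e_0I$, where $0<e_0\le1$, and set
\[
\nu_*=a^{-1}\max\big\{2\|\sA\|_\infty,\ 8e_0^{-1}\|\sB\|_\infty\|\sC\|_\infty\big\}.
\]

\begin{maintheorem}\label{T:B}
Consider \eqref{E:osc} and assume \ref{H2}. For the finitely many $\alpha$ with $\nu\le\nu_*$ assume that $(\lambda_\alpha+\sA)^{-1}\in L^\infty$ and, if $\nu\ge2$, that $\cL_\alpha$ is invertible. Then for small $\eta$ the series \eqref{E:series} and the analogous series for $q$ converge in $Y$ for $t\ge-1$. Their sum is a real solution of \eqref{E:TM}, \eqref{E:osc}. It is smooth in $(y,t)$, satisfies \eqref{E:lead}, and has $\cE_2,\cH\in H^1(\R)$.

If $G=0$ and $\sA,\sB$ are constant, then $\cE|_{t\ge0}$ has a smooth $Y$-valued extension, vanishing for $t\le-1$, such that
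\begin{equation}\label{E:history}
q(t)=\int_{-\infty}^te^{(t-s)\sA}\sB\,\cE(s)\dd s\qquad(t\ge0).
\end{equation}
Thus the material law also holds in convolution form, with untruncated kernels.
\end{maintheorem}

The Lorentz interface is given by parameters $c_L,\epsilon_+>0$, $\omega_*>\gamma>0$, and
\begin{equation}\label{E:LorODE}
\cD=F+\begin{cases}\cE+c_Lq_1,&x<0,\\ \epsilon_+\cE,&x>0,\end{cases}
\qquad \pa_t^2q_1+2\gamma\pa_tq_1+\omega_*^2q_1=\cE+G .
\end{equation}
This has the form \eqref{E:osc} with $q=(q_1,\pa_tq_1)\in\R^4$. With $c_*=(\omega_*^2-\gamma^2)^{1/2}$, the permittivity for $x<0$ is
\[
\epsilon_L(\lambda)=1+c_L/Q(\lambda),\qquad Q(\lambda)=(\lambda-\gamma)^2+c_*^2 .
\]

\begin{cor}\label{C:Lor}
For all parameters in \eqref{E:LorODE} and every $k\ne0$ there is an eigenvalue $\lambda_0$ with $\gamma/2\le a<\gamma$ and $b\neq0$ which satisfies the hypotheses of Theorem \ref{T:B}. Hence polychromatic surface plasmons exist for every choice of $F$ and $G$.
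\end{cor}

We return to finite memory and consider two homogeneous linear layers.
\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H4} For $x>0$ the permittivity is a constant $\epsilon_+>0$, and the nonlinear response is instantaneous or absent. For $x<0$ the permittivity is a scalar $\epsilon_-(\lambda)$ with $\epsilon_-(\lambda_0)\ne0$. Moreover $T>0$, and for some $c>0$, $r\in\R$,
\[
|\epsilon_-(\lambda_\alpha)|=(c+o(1))|\lambda_\alpha|^re^{a\nu T}\qquad(\nu\to\infty,\text{ uniformly in }n).
\]
\end{enumerate}
Let $\mu_\alpha$ be the principal square root of $n^2k^2+\lambda_\alpha^2\epsilon_-(\lambda_\alpha)$.

\begin{maintheorem}\label{T:C}
Assume \ref{H1}--\ref{H4}.
\begin{enumerate}[(i)]
\item Let $\chi^{(2)},\chi^{(3)}$ be independent of $x$ for $x<0$, and let
\begin{equation}\label{E:dom}
N_-(\alpha)\le C|\epsilon_-(\lambda_\alpha)| .
\end{equation}
Then the series converges in $L^\infty$ and the fields tend to zero as $|x|\to\infty$. If $\inf_\alpha\Real\mu_\alpha>0$, it converges in $Y$. If in addition the medium in $x>0$ is linear, it converges in $\Hpw$.
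\item Let $T_N<T$, and for some $l\ge0$ let
\begin{equation}\label{E:dio}
\Real\mu_\alpha\ge c\,\nu^{-l}|\mu_\alpha|\qquad(\alpha\in\bI).
\end{equation}
Then the series converges in $Y$, however $\chi^{(2)},\chi^{(3)}$ depend on $x$.
\end{enumerate}
\end{maintheorem}

\begin{rem}\label{R:range}
By \eqref{E:PW}, condition \eqref{E:dom} holds whenever $T_N<T$. If the nonlinear kernels are bounded functions, then $N_-(\alpha)\le C\nu^{-1}e^{a\nu T_N}$, because one of the $\alpha_i$ has level at least $\nu/3$. For $r\ge-1$ the endpoint $T_N=T$ is then included.
\end{rem}

The example of \cite{DHH} has the linear kernel $c_Lc_*^{-1}e^{-\gamma t}\sin(c_*t)\mathbf 1_{[0,T]}(t)$ for $x<0$ and bounded nonlinear kernels. Its permittivity $\epsilon_-$ is
\begin{equation}\label{E:epsT}
\epsilon_T(\lambda)=1+\frac{c_L}{Q(\lambda)}\big(1+e^{(\lambda-\gamma)T}\Theta(\lambda,T)\big),\qquad
\Theta=\frac{\lambda-\gamma}{c_*}\sin(c_*T)-\cos(c_*T).
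\end{equation}
The asymptotics in \ref{H4} hold with $r=-1$ if $\sin(c_*T)\ne0$ and with $r=-2$ otherwise. Under the assumptions of \cite[Theorem 2]{DHH}, Section 5 of that paper gives \ref{H3}, $\epsilon_T(\lambda_0)\neq0$, and $\inf\Real\mu_\alpha>0$. So Theorem \ref{T:C} extends that result to all $T_N<T$. The following proposition settles the case of generic $T$.

\begin{prop}\label{P:gen}
Let $k\ne0$. Let $\lambda^\infty$ be a simple root of the dispersion polynomial \eqref{E:W} of the untruncated interface which satisfies \ref{H3} for that interface, and let $\gamma/\Real\lambda^\infty\notin\N$. Such a root exists for all but at most one value of $|k|$. For $T$ larger than some $T_0$ the truncated interface has an eigenvalue $\lambda_0(T)\to\lambda^\infty$ with $\epsilon_T(\lambda_0)\neq0$, and the following holds.
\begin{enumerate}[(a)]
\item For almost every $T>T_0$, \ref{H3} is equivalent to
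\begin{equation}\label{E:pos}
\epsilon_T(\nu a)>0\quad\text{for all even }\nu\geq2 .
\end{equation}
For almost every $T>T_0$ with \eqref{E:pos}, also \eqref{E:dio} holds with $l=3$, and $\epsilon_T(\nu\lambda_0)\ne\epsilon_T(\lambda_0)$ for all $\nu\ge2$.
\item Condition \eqref{E:pos} holds if $\sin(c_*T)>0\ge\cos(c_*T)$. Both \eqref{E:pos} and \ref{H3} fail if $\sin(c_*T)<0$.
\end{enumerate}
\end{prop}

In particular, for almost every large $T$ with $c_*T\in(\pi/2,\pi)+2\pi\Z$, the example of \cite{DHH} has a polychromatic solution in $\Hpw$ for all $T_N\le T$. On the other hand, its non-resonance condition fails for half of all values of $T$.

To show that these results are sharp, we take $\chi^{(3)}=0$ and
\begin{equation}\label{E:bad}
\hat\chi^{(2)}(x,\lambda_1,\lambda_2)=g(\lambda_1+\lambda_2)\,\epsilon(x,\lambda_1+\lambda_2)\,\sM(x),
\end{equation}
where $\sM(x):\R^2\times\R^2\to\R^2$ is bilinear and bounded in $x$. For $g(\lambda)=e^{\tau\lambda}$ this is the linear response to $\sM[\cE,\cE]$, delayed by $\tau$, and $T_N=T+\tau$. For $g(\lambda)=\lambda$ we have $T_N=T$. Both choices satisfy \ref{H1}.

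\begin{maintheorem}\label{T:D}
Let the linear medium satisfy \ref{H1}--\ref{H3}.
\begin{enumerate}[(i)]
\item Suppose that $\varphi$ is $C^1$ near some point $x_*\neq0$ with $\varphi_2(x_*)\ne0$. Let $g(\lambda)=e^{\tau\lambda}$ with any $\tau>0$, or let $g(\lambda)=\lambda$. Then there is a real $\sM\in C^1_c(\R\setminus\{0\})$ for which the series diverges.
\item Assume \ref{H4} and $\epsilon_-(\nu\lambda_0)\ne\epsilon_-(\lambda_0)$ for $\nu\ge2$. Let $g(\lambda)=e^{\tau\lambda}$. For almost every $\tau>0$ there is a real $\sM$, constant for $x<0$ and zero for $x>0$, for which the series diverges.
\end{enumerate}
\end{maintheorem}

\begin{rem}
The condition on $\varphi$ in (i) holds whenever $\epsilon(\cdot,\lambda_0)$ is scalar, free of zeros, and $C^1$ on each half-line. Indeed, $\varphi$ is then piecewise $C^1$, and $\varphi_2\equiv0$ would force $\varphi=0$. The example in (i) inherits (A1)--(A6) of \cite{DHH} from the linear medium, so (A7) cannot be omitted there.

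For the values of $T$ in Proposition \ref{P:gen}(a) that satisfy \eqref{E:pos}, estimate \eqref{E:rho} below gives $\rho_-(\alpha)\le C\nu^4e^{-a\nu T}$ in $Y$. Since $\tau$ can be arbitrarily small, the rate $e^{-a\nu T_N}$ allowed by Theorem \ref{T:A} cannot be replaced by $e^{-\vartheta a\nu T_N}$ for any $\vartheta<1$.
\end{rem}

\section{Proof of Theorem \ref{T:A}}\label{S:A}

For numbers $\beta_\alpha\in[0,\infty)$ and a fixed degree $m_0\ge2$ we write
\[
\Sigma_\alpha=\sum_{m=2}^{m_0}\ \sum_{\alpha_1+\dots+\alpha_m=\alpha}\beta_{\alpha_1}\cdots\beta_{\alpha_m}.
\]

\begin{lemma}\label{L:maj}
If $\beta_\alpha\le M\Sigma_\alpha$ whenever $\nu>\nu_0\geq1$, then $\beta_\alpha\le C^\nu$. Here $C$ depends only on $M,m_0,\nu_0$, and an upper bound for the $\beta_\alpha$ with $\nu\le\nu_0$.
\end{lemma}
\begin{proof}
Put $S_j=\sum_{\nu\le j}\beta_\alpha\delta^\nu$. Choose $\delta>0$ so small that $s=S_{\nu_0}$ satisfies $M\sum_{m=2}^{m_0}(2s)^m\le s$. For $j\ge\nu_0$ we have $S_{j+1}\le s+M\sum_{m=2}^{m_0}S_j^m$. By induction $S_j\le2s$ for all $j$, so $\beta_\alpha\le2s\delta^{-\nu}$.
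\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Take $\beta_\alpha=\|E^\alpha\|_X$ and $m_0=3$. Split $P^\alpha$ into its restrictions to $\R_-$ and $\R_+$. Since $X$ is an algebra, $\beta_\alpha\le C\sum\rho_\pm(\alpha)N_\pm(\alpha)\Sigma_\alpha$ for $\nu\geq2$, where the sum runs over the nonlinear sides. Now use \eqref{E:crit} and Lemma \ref{L:maj}.
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:B}

The time derivative of the nonlinear polarization costs a factor $\nu$, and Lemma \ref{L:maj} tolerates no loss. So the resolvent must gain this full factor in an algebra norm. In $L^2$ the gain comes from the energy identity. To obtain it in $L^\infty$ we localize that identity to the length scale $1/\nu$.

\begin{lemma}\label{L:high}
For $\nu>\nu_*$ we have $\|(\lambda_\alpha+\sA)^{-1}\|_\infty\le2/|\lambda_\alpha|$, the operator $\cL_\alpha$ is invertible, and $\|R_\alpha\|_{Y\to Y}\le C$.
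\end{lemma}
\begin{proof}
Write $\lambda=\lambda_\alpha$ and $\delta=e_0a\nu/4$. The first claim follows from a Neumann series. It gives
\[
|\lambda(\epsilon-\epsilon_\infty)|\le2\|\sB\|_\infty\|\sC\|_\infty\le\delta,
\]
and in particular $|\epsilon_{11}|\ge3e_0/4$. Thus $\cL_\alpha$ is the sum of a skew-adjoint operator and the bounded matrix ${\rm diag}(\lambda\epsilon,\lambda)$, whose Hermitian part is at least $3\delta$. Hence it is invertible.

Let $P\in Y$ and $\cL_\alpha u=(-\lambda P,0)$. Let $w=1$ or $w=e^{-\delta|x-x_0|}$. Then
\[
\Real\int w^2\,\cL_\alpha u\cdot\overline u\ \ge\ 3\delta\|wu\|_2^2-\int w^2\big(\Real H\overline{E_2}\big)'\ \ge\ 2\delta\|wu\|_2^2 ,
\]
where we integrated by parts and used $|w'|\le\delta w$. Since $|\lambda|\le C\delta$, we obtain $\|wu\|_2\le C\|wP\|_2$. For $w=1$ this is the $L^2$ bound.

Now take the second weight, for which $\|wP\|_2^2\le\delta^{-1}\|P\|_\infty^2$. The equations show that $v=(E_2,H)$ satisfies $|v'|\le C\delta(|u|+|P|)$. Therefore
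\[
|v(x_0)|^2\le2\|wv\|_2\|(wv)'\|_2\le C\delta\|wP\|_2^2\le C\|P\|_\infty^2
\]
for every $x_0$. The bound for $E_1$ follows from \eqref{E:E1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Expand $q$, $F$, and $G$ as in \eqref{E:series}. The coefficients $F^\alpha,G^\alpha$ vanish for $\nu=1$ and involve only lower levels for $\nu\ge2$. The law \eqref{E:osc} holds termwise if
\[
q^\alpha=-(\lambda_\alpha+\sA)^{-1}(\sB E^\alpha+G^\alpha),\qquad P^\alpha=F^\alpha-\sC(\lambda_\alpha+\sA)^{-1}G^\alpha .
\]
Together with \eqref{E:rec} these formulas define the recursion. By Lemmas \ref{L:Y} and \ref{L:high}, $R_\alpha$ and $(\lambda_\alpha+\sA)^{-1}$ are uniformly bounded on $Y$. So $\beta_\alpha=\|E^\alpha\|_Y+\|q^\alpha\|_Y$ satisfies $\beta_\alpha\le C\Sigma_\alpha$ for $\nu\ge2$, with $m_0$ a bound for the degrees of $F$ and $G$. Lemma \ref{L:maj} gives $\beta_\alpha\le C^\nu$, and the series are summed as in Lemma \ref{L:sum}.

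Let now $G=0$ and let $\sA,\sB$ be constant. Denote by $\mathcal V\subset\R^d$ the span of the ranges of $\sA^j\sB$, $j\geq0$. The formula for $q^\alpha$ shows that $q$ takes values in $\mathcal V$. The map
\[
\mathcal Tf=\int_{-1}^0e^{-s\sA}\sB f(s)\dd s
\]
sends $C_c^\infty((-1,0),\R^2)$ onto $\mathcal V$, since a vector orthogonal to its range is orthogonal to the range of every $\sA^j\sB$. Fix a linear right inverse $\mathcal S$. Fix also a smooth $\zeta(t)$ that equals $0$ for $t\le-1/2$ and $1$ for $t\ge0$. The field
\[
\zeta\cE+\mathcal S\big(q(0)-\mathcal T(\zeta\cE)\big),
\]
defined pointwise in $(x,y)$, agrees with $\cE$ for $t\ge0$ and satisfies \eqref{E:history} at $t=0$. Both sides of \eqref{E:history} solve the same linear ODE for $t\ge0$, so they agree.
\end{proof}

\section{The Linear Problem for Two Homogeneous Layers}\label{S:spec}

\subsection{Solution Formula}

Let $\Real\lambda>0$, and let $\epsilon$ take the scalar values $\epsilon_+>0$ and $\epsilon_-\ne0$ on $\R_\pm$. On each half-line put
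\[
\mu=(\kappa^2+\lambda^2\epsilon)^{1/2},\qquad Z=\frac{\mu}{\lambda\epsilon},\qquad U=E_2+ZH,\qquad V=E_2-ZH .
\]
We always have $\Real\mu_+>0$. Suppose that $\Real\mu_->0$ as well. On each half-line the equation $\cL_\kappa(\lambda)u=(-\lambda P,0)$ is equivalent to
\begin{gather}
U'=\mu(U+f_1),\qquad V'=-\mu(V+f_2),\qquad f_{1,2}=\epsilon^{-1}\big(P_2\mp\ri\kappa\mu^{-1}P_1\big),\label{E:UV}\\
E_2=\frac{U+V}2,\qquad E_1=-\frac{P_1}\epsilon-\frac{\ri\kappa}{2\mu}(U-V).\label{E:back}
\end{gather}
After extending $f_1,f_2$ by zero, one solution of \eqref{E:UV} is
\begin{equation}\label{E:Young}
U=-\mu\int_x^\infty e^{\mu(x-s)}f_1(s)\dd s,\qquad V=-\mu\int_{-\infty}^xe^{-\mu(x-s)}f_2(s)\dd s .
\end{equation}
These integral operators have norm at most $|\mu|/\Real\mu$ on $L^2$ and on $L^\infty$.

Let $(U_\pm,V_\pm)$ be any bounded solutions of \eqref{E:UV} on $\R_\pm$. Every bounded solution then has the form
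\begin{equation}\label{E:hom}
(U_-+c_-e^{\mu_-x},\,V_-)\ \text{ on }\R_-,\qquad (U_+,\,V_++c_+e^{-\mu_+x})\ \text{ on }\R_+ .
\end{equation}
Continuity of $E_2$ and $H$ at $x=0$ means
\begin{equation}\label{E:match}
\begin{pmatrix}1&-1\\ Z_+&Z_-\end{pmatrix}\begin{pmatrix}c_-\\ c_+\end{pmatrix}
=\begin{pmatrix}U_++V_+-U_--V_-\\ Z_-(U_+-V_+)-Z_+(U_--V_-)\end{pmatrix}\bigg|_{x=0}.
\end{equation}
The next lemma is known from \cite{BDPW,DH}. We include its short proof.

\begin{lemma}\label{L:inv}
$\cL_\kappa(\lambda)$ is invertible if and only if $\epsilon_-\ne0$, $\mu_-^2\notin(-\infty,0]$, and $Z_++Z_-\ne0$. If $Z_++Z_-=0$, then
\[
\Delta:=\kappa^2(\epsilon_++\epsilon_-)+\lambda^2\epsilon_+\epsilon_-=0 .
\]
Conversely, if $\Delta=0$ and $\epsilon_-\notin\R$, then $\lambda$ is an eigenvalue with a bounded eigenfunction.
\end{lemma}
\begin{proof}
The three conditions are sufficient by \eqref{E:Young} and \eqref{E:match}, since a third component on the right-hand side only changes $f_1,f_2$. The first is necessary by the proof of Lemma \ref{L:Y}. If the second fails, cutoffs of the non-decaying solution with $H=e^{\mu_-x}$ form a Weyl sequence. If the third fails, \eqref{E:match} yields an eigenfunction.

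The equation $Z_+^2=Z_-^2$ means $(\epsilon_--\epsilon_+)\Delta=0$, and $\epsilon_-=\epsilon_+$ gives $Z_-=Z_+\neq0$. This proves the second claim. Finally, $\Delta=0$ implies $\kappa\neq0$ and $\mu_\pm^2=-\kappa^2\epsilon_\pm/\epsilon_\mp$. For $\epsilon_-\notin\R$ we get $\Real\mu_\pm>0$ and $\mu_+\mu_-=\kappa^2$, hence $Z_-=-Z_+$.
\end{proof}

\subsection{The Lorentz Model: Proof of Corollary \ref{C:Lor}}

The matrix $\lambda+\sA$ is invertible if and only if $Q(\lambda)\ne0$. The poles and zeros of $\epsilon_L$ form the set
\[
\Omega=\big\{\gamma\pm\ri c_*,\ \gamma\pm\ri(c_*^2+c_L)^{1/2}\big\}.
\]
We claim that $\Delta\neq0$ and $\cL_\kappa(\lambda)$ is invertible whenever $\kappa\in\R$, $\Real\lambda\ge\gamma$, and $\lambda\notin\Omega$. For real $\lambda$ all quantities in Lemma \ref{L:inv} are positive. Otherwise we may assume $\Imag\lambda>0$, so that $\Imag\lambda^2>0$ and $\Imag\epsilon_L\le0$. If $\mu_-^2\le0$, then $\epsilon_L=(\mu_-^2-\kappa^2)/\lambda^2$ is zero or has positive imaginary part, which is impossible. Also
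\[
\Delta/(\epsilon_+\epsilon_L)=\kappa^2(1/\epsilon_++1/\epsilon_L)+\lambda^2
\]
has positive imaginary part. This proves the claim.

Let $\kappa=k$ and $K=k^2(1+\epsilon_+)/\epsilon_+$. Then $Q\Delta/\epsilon_+$ equals
\begin{equation}\label{E:W}
\begin{aligned}
W(\lambda)&=\lambda^2(Q+c_L)+K\Big(Q+\frac{c_L}{1+\epsilon_+}\Big)\\
&=\lambda^4-2\gamma\lambda^3+(\omega_*^2+c_L+K)\lambda^2-2\gamma K\lambda+K\Big(\omega_*^2+\frac{c_L}{1+\epsilon_+}\Big).
\end{aligned}
\end{equation}
By the first line, $W$ has no roots in $\R\cup\Omega$. So its roots form two conjugate pairs, with real parts $a_1\ge a_2$, and $a_1<\gamma$ by the claim. The second line gives $a_1+a_2=\gamma$. Hence $a_2>0$ and $a_1\ge\gamma/2$. At each root $\epsilon_L\notin\R$, so each root is an eigenvalue by Lemma \ref{L:inv}.

If $a_1>\gamma/2$, take a root $\lambda_0$ with real part $a_1$. It is simple, and $\Real\lambda_\alpha>\gamma$ for $\nu\ge2$. The claim gives all the hypotheses of Theorem \ref{T:B}.

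If $a_1=\gamma/2$, then $W=(\lambda^2-\gamma\lambda+m_1)(\lambda^2-\gamma\lambda+m_2)$ with $m_1\ge m_2>0$. Comparing coefficients yields
\[
m_1+m_2=2K,\qquad K=c_*^2+c_L,\qquad K^2\ge m_1m_2>K\gamma^2 .
\]
In particular, this case occurs for at most one $|k|$. A root $\lambda_0$ of the first factor has $4b^2=4m_1-\gamma^2>3K>c_*^2+c_L$. So the points $\gamma$ and $\gamma\pm2\ri b$ of level two avoid $\Omega$, and the claim applies again. \qed

\subsection{The Truncated Lorentz Model: Proof of Proposition \ref{P:gen}}

The existence of $\lambda^\infty=a_\infty+\ri b_\infty$ was just shown, and every root has $0<a_\infty<\gamma$, $b_\infty\neq0$. On compact subsets of $\{\Real\lambda<\gamma\}$ we have $\epsilon_T\to\epsilon_L$ exponentially fast as $T\to\infty$. By Rouch\'e's theorem and the implicit function theorem, $\Delta$ has a zero $\lambda_0(T)=\lambda^\infty+O(e^{-cT})$ which is real analytic in $T>T_0$. There $\epsilon_T\notin\R$, so it is an eigenvalue.

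\smallskip\noindent\emph{Low levels.} Only finitely many $\alpha$ have $\nu\geq2$ and $\nu a_\infty<\gamma$. For them the open conditions of Lemma \ref{L:inv} persist if $T_0$ is large. So does $\epsilon_L(\nu\lambda^\infty)\ne\epsilon_L(\lambda^\infty)$, which holds because $(\nu+1)\lambda^\infty\ne2\gamma$. For all other $\nu\geq2$ we have $\nu a_\infty>\gamma$, and we may assume that $\nu a(T)>\gamma$ for $T>T_0$.

\smallskip\noindent\emph{The case $n=0$.} By Lemma \ref{L:inv}, $\cL_\alpha$ is invertible if and only if $\epsilon_T(\nu a)>0$, and then $\mu_\alpha>0$. If $\sin(c_*T)>0\ge\cos(c_*T)$, then $\Theta>0$ for $\lambda>\gamma$. If $\sin(c_*T)<0$, then $\epsilon_T(\lambda)\to-\infty$ as $\lambda\to\infty$. This proves (b).

\smallskip\noindent\emph{The case $n\ne0$, $\nu a_\infty>\gamma$.} Fix $\alpha$, and let $\lambda^\infty_\alpha$ be the limit of $\lambda_\alpha$ as $T\to\infty$. We have
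\[
\Theta(\lambda_\alpha^\infty,T)=\Theta_+e^{\ri c_*T}+\Theta_-e^{-\ri c_*T},\qquad \Theta_+\Theta_-=Q(\lambda_\alpha^\infty)/(4c_*^2)\ne0 .
\]
This periodic function has no zeros, because $\Imag\lambda_\alpha^\infty\ne0$. Hence $|\epsilon_T(\lambda_\alpha)|\to\infty$ and $|\Delta|\to\infty$ as $T\to\infty$. Moreover, with a constant $\zeta\ne0$,
\[
e^{-(\nu a_\infty-\gamma)T}\mu_\alpha^2=\zeta\Theta_+e^{\ri(nb_\infty+c_*)T}+\zeta\Theta_-e^{\ri(nb_\infty-c_*)T}+o(1).
\]
The two frequencies have different moduli, so the imaginary part does not tend to zero. Thus none of the real analytic functions $\Imag\mu_\alpha^2$, $\Delta$, and $\epsilon_T(\lambda_\alpha)-\epsilon_T(\lambda_0)$ of $T$ vanishes identically. Outside a countable set of $T$ they are nonzero for all such $\alpha$, and then $\cL_\alpha$ is invertible by Lemma \ref{L:inv}.

\smallskip\noindent\emph{Proof of \eqref{E:dio}.} By (b) we may assume $\sin(c_*T)>0$. The function $Tb(T)$ is analytic and unbounded. It therefore suffices to consider a compact interval $J$ on which $\sin(c_*T)>0$ and $(Tb)'\ne0$. By \eqref{E:epsT},
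\[
\mu_\alpha^2=c_Lc_*^{-1}\sin(c_*T)\,\lambda_\alpha e^{(\lambda_\alpha-\gamma)T}(1+r_\alpha(T)),\qquad \|r_\alpha\|_{C^1(J)}=O(1/\nu).
\]
Also $(\arg\lambda_\alpha)'=n\nu(ab'-a'b)/|\lambda_\alpha|^2=O(|n|/\nu)$. So for $n\ne0$ and large $\nu$, a continuous argument of $\mu_\alpha^2$ has the derivative $n\big((Tb)'+O(1/\nu)\big)$, whose modulus is comparable to $|n|$. The set of $T\in J$ where this argument is within $\nu^{-3}$ of $\pi+2\pi\Z$ therefore has measure $O(\nu^{-3})$. These measures are summable over $\bI$. By the Borel--Cantelli lemma, almost every $T\in J$ satisfies $\Real\mu_\alpha\ge c\nu^{-3}|\mu_\alpha|$ for all but finitely many $\alpha$ with $n\neq0$. Under \eqref{E:pos} the indices with $n=0$ have $\mu_\alpha>0$, and the finitely many remaining ones have $\Real\mu_\alpha>0$. \qed

\section{Proof of Theorem \ref{T:C}}\label{S:C}

\subsection{Resolvent Estimate and Proof of Part (ii)}

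Take $\lambda=\lambda_\alpha$ and $\kappa=nk$, so that $\mu_-=\mu_\alpha$. We have $|\arg(\lambda^2\epsilon_+)|\le2|\arg\lambda_0|<\pi$. Adding $\kappa^2\geq0$ preserves this sector and reduces the modulus by at most a fixed factor. Hence
\[
c\nu\le\Real\mu_+\le|\mu_+|\le C\nu,\qquad c\le|Z_+|\le C .
\]
By \ref{H4},
\begin{equation}\label{E:muas}
|\mu_\alpha|=(c+o(1))|\lambda_\alpha|^{1+r/2}e^{a\nu T/2},\qquad Z_-\to0 .
\end{equation}
So for large $\nu$ the quotients $\kappa/\mu_\pm$ are bounded, and the matrix in \eqref{E:match} has a uniformly bounded inverse. Thus
\begin{equation}\label{E:c}
|c_-|+|c_+|\le C\sum_\pm\big(|U_\pm(0)|+|V_\pm(0)|\big).
\end{equation}

Assume \eqref{E:dio}. Then $\Real\mu_\alpha\to\infty$, so the exponentials in \eqref{E:hom} are bounded in $Y$. Using \eqref{E:Young} on both sides, and then \eqref{E:c} and \eqref{E:back}, we obtain for $X=Y$
\begin{equation}\label{E:rho}
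\rho_-(\alpha)\le C\nu^l|\epsilon_-(\lambda_\alpha)|^{-1},\qquad \rho_+(\alpha)\le C .
\end{equation}
Lemma \ref{L:Y} covers the finitely many small $\nu$. Since $N_+$ is bounded and $T_N<T$, condition \eqref{E:crit} follows from \eqref{E:PW}. Theorem \ref{T:A} gives part (ii).

\subsection{Proof of Part (i)}

The factor $|\mu_\alpha|/\Real\mu_\alpha$ is a small divisor. It matters only for sources that oscillate in $x$ with frequency close to $|\mu_\alpha|$. We show that the recursion never produces such sources, because $|\mu_\alpha|$ grows exponentially while spatial frequencies only add.

Let $X=L^\infty$, or let $X=Y$ if $\inf\Real\mu_\alpha>0$. For $\sigma>0$ and smooth $f$ on $\R_-$ define
\[
[f]_\sigma=\sup_{j\ge0}\sigma^{-j}\|f^{(j)}\|_{X(\R_-)} .
\]
This quantity is nonincreasing in $\sigma$. The Leibniz rule gives $[f\tilde f]_{\sigma+\tilde\sigma}\le[f]_\sigma[\tilde f]_{\tilde\sigma}$.

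\smallskip\noindent\emph{Step 1. There are $\vartheta<1$ and $\nu_1$ such that}
\begin{equation}\label{E:gap}
|\mu_{\alpha_1}|+\dots+|\mu_{\alpha_m}|\le\vartheta|\mu_\alpha|\qquad\text{if }\ \alpha_1+\dots+\alpha_m=\alpha,\ m\in\{2,3\},\ \nu>\nu_1 .
\end{equation}
By \eqref{E:muas}, the summands of level at most $\nu/2$ are $o(|\mu_\alpha|)$, uniformly. At most one index, say $\alpha_1$, has a level $\nu-j>\nu/2$, where $j\ge1$. Since $|\lambda_{\alpha_1}-\lambda_\alpha|\le|\lambda_0|j$, we have $\log|\lambda_{\alpha_1}/\lambda_\alpha|=O(j/\nu)$. Therefore
\[
|\mu_{\alpha_1}|/|\mu_\alpha|\le(1+o(1))\,e^{-j(aT/2-C/\nu)}\le e^{-aT/2}+o(1),
\]
which proves \eqref{E:gap}.

\smallskip\noindent\emph{Step 2. There is $L>0$ such that $[E^\alpha]_{\sigma_\alpha}<\infty$ for all $\alpha$, where $\sigma_\alpha=|\mu_\alpha|+L\nu$.}
Differentiating \eqref{E:UV} gives
\[
\sigma^{-j-1}\|U^{(j+1)}\|\le\frac{|\mu_\alpha|}\sigma\big(\sigma^{-j}\|U^{(j)}\|+[f_1]_\sigma\big),
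\]
and likewise for $V$. So for $\sigma>|\mu_\alpha|$, finiteness of $[P^\alpha]_\sigma$ implies that of $[E^\alpha]_\sigma$. Since $\epsilon_-(\lambda_0)\ne0$, the eigenfunction is a nonzero vector times $e^{\mu_{(1,1)}x}$ on $\R_-$, and $\Real\mu_{(1,1)}>0$. By induction, each $[E^\alpha]_\sigma$ is finite for some $\sigma$. Choose $L$ so that the assertion holds for $\nu\le\nu_1$. For $\nu>\nu_1$, \eqref{E:gap} gives
\begin{equation}\label{E:sig}
\sigma_{\alpha_1}+\dots+\sigma_{\alpha_m}\le\sigma'_\alpha:=\vartheta|\mu_\alpha|+L\nu\le\sigma_\alpha ,
\end{equation}
and a second induction proves the assertion for all $\alpha$.

\smallskip\noindent\emph{Step 3. The majorant inequality.}
Put $\beta_\alpha=[E^\alpha]_{\sigma_\alpha}+\|E^\alpha\|_{X(\R_+)}$. Let $\nu$ be so large that \eqref{E:c} and \eqref{E:sig} hold and $\sigma'_\alpha\le\frac{1+\vartheta}2|\mu_\alpha|$. By \eqref{E:dom} and \eqref{E:sig},
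\[
|\epsilon_-(\lambda_\alpha)|^{-1}[P^\alpha]_{\sigma'_\alpha}+\|P^\alpha\|_{X(\R_+)}\le C\Sigma_\alpha .
\]
On $\R_+$ we use \eqref{E:Young}, which gives $\|U_+\|_{X(\R_+)}+\|V_+\|_{X(\R_+)}\le C\Sigma_\alpha$. On $\R_-$ we take instead
\[
U_-=-\sum_{j\ge0}\mu_\alpha^{-j}f_1^{(j)},\qquad V_-=-\sum_{j\ge0}(-\mu_\alpha)^{-j}f_2^{(j)} .
\]
These series converge in $[\,\cdot\,]_{\sigma_\alpha'}$ with ratio $\frac{1+\vartheta}2$. They solve \eqref{E:UV}, and $[U_-]_{\sigma'_\alpha}+[V_-]_{\sigma'_\alpha}\le C\Sigma_\alpha$.

The solution $u^\alpha$ is bounded by Lemma \ref{L:Y}, so it has the form \eqref{E:hom}, with $|c_\pm|\le C\Sigma_\alpha$. Moreover $[e^{\mu_\alpha x}]_{\sigma_\alpha}=\|e^{\mu_\alpha x}\|_{X(\R_-)}\le C$ by our choice of $X$. Now \eqref{E:back} yields $\beta_\alpha\le C\Sigma_\alpha$, and Lemma \ref{L:maj} gives convergence in $X$.

The components $E_2^\alpha,H^\alpha\in H^1(\R)$ tend to zero at infinity. By \eqref{E:E1} and induction so does $E_1^\alpha$, and uniform convergence passes this on to the sum. For $X=Y$ we also have $\|(E^\alpha)'\|_{L^2(\R_-)}\le\sigma_\alpha\beta_\alpha\le C^\nu$. If the right medium is linear, then $E_1^\alpha=-\ri nkH^\alpha/(\lambda_\alpha\epsilon_+)$ on $\R_+$. The bounds in the proof of Lemma \ref{L:sum} then give convergence in $\Hpw$. \qed

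\section{Proof of Theorem \ref{T:D}}\label{S:D}

The highest harmonics $v_\nu=E^{(\nu,\nu)}$ satisfy a closed recursion. For \eqref{E:bad} it reads
\begin{equation}\label{E:top}
v_1=\varphi_E,\qquad v_\nu=g_\nu R_{(\nu,\nu)}\Big(\epsilon(\cdot,\nu\lambda_0)\sum_{j=1}^{\nu-1}\sM[v_j,v_{\nu-j}]\Big),\qquad g_\nu=g(\nu\lambda_0).
\end{equation}
This also makes sense for complex $\sM$. The next lemma, an elementary case of the principle in \cite{PM}, lets us work with complex tensors.

\begin{lemma}\label{L:real}
Suppose that $\limsup\|v_\nu\|_\infty^{1/\nu}=\infty$ for a complex tensor $\sM$. Then the same holds for the real tensor $\Real\sM+s\Imag\sM$, for almost every $s\in\R$.
\end{lemma}
\begin{proof}
For this family $v_\nu(s)$ is an $L^\infty$-valued polynomial of degree less than $\nu$, and $s=\ri$ corresponds to $\sM$. If the claim fails, then $\|v_\nu(s)\|_\infty\le C^\nu$ for all $\nu$ on a compact set $S\subset[-\varrho,\varrho]$ of measure $|S|>0$. Choose $s_0<\dots<s_\nu$ in $S$ with gaps at least $|S|/\nu$. Lagrange interpolation gives
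\[
\|v_\nu(\ri)\|_\infty\le C^\nu\sum_{j=0}^\nu\frac{((\varrho+1)\nu/|S|)^\nu}{j!\,(\nu-j)!}\le\Big(\frac{2eC(\varrho+1)}{|S|}\Big)^\nu ,
\]
a contradiction.
\end{proof}

\subsection{Proof of Part (i): Non-Radiating Sources}

For $\theta=e^{\psi}$ put $\bff=(\psi',\ri k)$. The field $\theta^\nu\bff\,e^{\ri\nu ky}$ is a gradient. Hence $(E,H)=(-\theta^\nu\bff,0)$ solves the differential equations \eqref{E:rec} for $\alpha=(\nu,\nu)$ with the source $P=\epsilon(\cdot,\nu\lambda_0)\theta^\nu\bff$. We choose $\sM$ so that only such sources occur.

Take an interval $J=(x_0,x_1)$ around $x_*$ such that $0\notin\overline J$, $\varphi\in C^1(\overline J)$, and $\varphi_2\ne0$ on $\overline J$. Let
\[
\psi(x)=\ri\xi x-\frac1{x-x_0}-\frac1{x_1-x}\qquad(x\in J),
\]
and extend $\theta^\nu\bff$ by zero to a smooth function on $\R$. We have $|\psi'|\ge\xi$. For large $\xi$ the determinant $\det(\bff,\varphi_E)=\psi'\varphi_2-\ri k\varphi_1$ therefore has modulus at least one on $J$. Let $(\ell_1,\ell_2)$ be the basis dual to $(\varphi_E,\bff)$, and set
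\begin{equation}\label{E:M}
\sM[v,w]=\ell_1(v)\big(\theta^2\ell_1(w)+\theta\ell_2(w)\big)\bff
\end{equation}
on $J$ and $\sM=0$ elsewhere. At the ends of $J$ the function $\theta$ vanishes to infinite order, while the other factors and their derivatives grow at most like powers. So $\sM\in C^1_c$. By construction,
\begin{equation}\label{E:Mid}
\sM[\varphi_E,\varphi_E]=\theta^2\bff,\qquad \sM[\varphi_E,\theta^{\nu-1}\bff]=\theta^\nu\bff,\qquad \sM[\bff,\,\cdot\,]=0 .
\end{equation}
By induction only $j=1$ contributes to \eqref{E:top}, and uniqueness gives
\[
v_\nu=(-1)^{\nu-1}g_2g_3\cdots g_\nu\,\theta^\nu\bff\qquad(\nu\ge2).
\]
Since $g_\nu\ne0$ and $|g_\nu|\to\infty$, we get $\|v_\nu\|_\infty^{1/\nu}\to\infty$. Lemma \ref{L:real} completes the proof. \qed

\begin{rem}
Bounded kernels also produce divergence. Under \ref{H4} take $J\subset\R_-$ and $\chi^{(2)}=\mathbf 1_{[0,T_N]^2}\sM(x)$. The same computation applies with
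\[
g_\nu=\frac{(e^{\lambda_0T_N}-1)(e^{(\nu-1)\lambda_0T_N}-1)}{(\nu-1)\lambda_0^2\,\epsilon_-(\nu\lambda_0)},
\]
and $|g_\nu|\to\infty$ for every $T_N>T$.
\end{rem}

\subsection{Proof of Part (ii): A Homogeneous Nonlinear Layer}

Write $\mu_j=\mu_{(j,j)}$. On $\R_-$ we may normalize $\varphi_E=(-\ri k,\mu_1)e^{\mu_1x}$. Take $\theta=e^{\mu_1x}$, so that $\bff=(\mu_1,\ri k)$ and $\det(\bff,\varphi_E)=\lambda_0^2\epsilon_-(\lambda_0)\theta\ne0$. Then $\theta\ell_1$ and $\ell_2$ are constant, and so is the tensor \eqref{E:M}. We use it on $\R_-$ and set $\sM=0$ on $\R_+$.

The gradient fields no longer satisfy the interface conditions, so $v_\nu$ is not explicit. We study it as a function of $z=e^{\lambda_0\tau}$, for which $g_\nu=z^\nu$. By \eqref{E:top}, $v_\nu(z)$ is a polynomial of degree at most $d_\nu=\nu(\nu+1)/2-1$. Let $\Lambda_\nu$ be the coefficient of $z^{d_\nu}$. By strict convexity of $\nu\mapsto d_\nu$, only $j=1$ and $j=\nu-1$ contribute to it. All coefficients have bounded derivatives of every order on $\R_-$, by the argument of Step 2 in Section \ref{S:C}.

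\smallskip\noindent\emph{Step 1. We have $\|\Lambda_\nu\|_\infty\ge(c/\nu)^\nu$ for $\nu\ge2$.}
On $\R_-$ write $\Lambda_\nu=(-1)^{\nu-1}\theta^\nu\bff+\tilde\Lambda_\nu$, and put $\xi_j=\mu_j+(\nu-j)\mu_1$. We claim that
\begin{equation}\label{E:ann}
\prod_{j=2}^\nu(\pa_x-\xi_j)\,\tilde\Lambda_\nu=0 .
\end{equation}
By \eqref{E:Mid}, $\tilde\Lambda_\nu$ is the electric part of a solution of the constant coefficient system on $\R_-$. Its source is zero for $\nu=2$, and for $\nu\geq3$ it is a constant matrix times $\theta\tilde\Lambda_{\nu-1}$. By induction, $\prod_{j=2}^{\nu-1}(\pa_x-\xi_j)$ annihilates the source. It thus maps $\tilde\Lambda_\nu$ to a bounded homogeneous solution, which is a multiple of $e^{\mu_\nu x}$. This proves \eqref{E:ann}.

For $\varrho>0$, the operator $(\pa_x+\varrho)^{-1}f=\int_{-\infty}^xe^{-\varrho(x-s)}f(s)\dd s$ has norm $1/\varrho$ on $L^\infty(\R_-)$. So $(\pa_x-\xi_j)(\pa_x+|\xi_j|)^{-1}$ has norm at most $3$. Apply the product of these commuting operators to $\Lambda_\nu$. It removes $\tilde\Lambda_\nu$ and multiplies $\theta^\nu$ by $\prod_j(\nu\mu_1-\xi_j)/(\nu\mu_1+|\xi_j|)$. With $\delta_j=|\mu_j-j\mu_1|$ we obtain
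\[
3^{\nu-1}\|\Lambda_\nu\|_\infty\ge|\bff|\prod_{j=2}^\nu\frac{\delta_j}{2\nu|\mu_1|+\delta_j}.
\]
Now $\mu_j^2-j^2\mu_1^2=j^2\lambda_0^2(\epsilon_-(j\lambda_0)-\epsilon_-(\lambda_0))\ne0$, and $\delta_j\to\infty$ by \eqref{E:muas}. Hence $\inf_{j\geq2}\delta_j>0$, and the bound follows.

\smallskip\noindent\emph{Step 2. Divergence.}
For $|z|=1$ the coefficients of \eqref{E:top} satisfy \eqref{E:dom}. The estimates in the proof of Theorem \ref{T:C}(i) do not use that the coefficients are real. They give $\|v_\nu(z)\|_\infty\le C^\nu$, uniformly for $|z|=1$ because the finitely many initial terms are polynomials in $z$. The function
\[
h_\nu(z)=d_\nu^{-1}\log\big\|z^{-d_\nu}v_\nu(z)\big\|_\infty
\]
is subharmonic on $\mathcal O=\{|z|>1\}\cup\{\infty\}$. The maximum principle gives $h_\nu\le C/\nu$ on $\mathcal O$, and Step 1 gives $\liminf h_\nu(\infty)\ge0$.

Suppose that $\sup_\nu\|v_\nu(e^{\lambda_0\tau})\|_\infty^{1/\nu}<\infty$ for a set of $\tau>0$ of positive measure. Then $\|v_\nu\|_\infty\le C^\nu$ on a compact subset $S\subset\mathcal O$ of the curve $\{e^{\lambda_0\tau}:\tau>0\}$ with positive length. On $S$ we have $h_\nu\le C/\nu-\delta$, where $\delta=\min_S\log|z|>0$. A set of positive length is not polar, so $S$ has harmonic measure $\varpi>0$ in $\mathcal O\setminus S$, seen from $\infty$. The two-constants theorem \cite[Section 4.3]{Ran} bounds a subharmonic function by the average of its bounds on two parts of the boundary, weighted by harmonic measure. It yields
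\[
h_\nu(\infty)\le C/\nu-\varpi\delta ,
\]
which contradicts $\liminf h_\nu(\infty)\ge0$. So the series for the complex tensor diverges for almost every $\tau$, and Lemma \ref{L:real} provides a real one. \qed

\section{Discussion}\label{S:disc}

The convergence of the polychromatic series depends on the size of the nonlinear susceptibilities relative to the permittivity at the points $\lambda_\alpha$. For the media \eqref{E:osc} the permittivity has a positive limit and the nonlinear coefficients stay bounded, so non-resonance suffices. Truncating the memory makes them grow like $e^{a\nu T}$ and $e^{a\nu T_N}$, and the comparison of these rates gives the threshold $T_N=T$. The small divisors and the resonances in Proposition \ref{P:gen}(b) are also effects of the truncation.

Three points are not settled here. First, for $G\ne0$ Theorem \ref{T:B} gives a solution of the differential form \eqref{E:osc} of the material law, but we have not constructed a field history that produces the initial state $q(0)$. Second, Theorem \ref{T:D} shows that some nonlinearities diverge as soon as $T_N>T$. It does not decide this for the particular nonlinear Lorentz kernels of \cite{DHH}. Third, in Theorem \ref{T:C}(i) we do not know whether the fields are square integrable without a lower bound on $\Real\mu_\alpha$.

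\end{document}
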